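\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Zero-diffusivity stability of scalar decay]
{Zero-diffusivity stability of the passive scalar decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a passive scalar on the torus stirred by Kraichnan's random
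velocity field in the Batchelor regime. We show that as the diffusivity
tends to 0, the almost sure decay rate of the scalar converges to the almost
sure mixing rate of the flow without diffusion, provided that this mixing is
slower than Lagrangian stretching theory predicts. In dimension three and
higher, we prove that the proviso holds whenever the box is large compared
with the correlation length of the flow. Earlier work on the Batchelor scale
conjecture bounded the almost sure rate above and below, but did not show
that it has a limit. Convergence in the complementary, locally controlled,
regime remains open.
\end{abstract}

\maketitle

\section{Introduction}

How quickly does a stirred fluid become uniform when molecular diffusion is
very weak? In applications the diffusivity $\ka$ is usually too small to be
resolved, and rates are computed either with $\ka=0$ or with an inflated
value of $\ka$. Both practices assume that the answer is stable at $\ka=0$.

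For a random incompressible flow, the long-time decay of a passive scalar is
measured by the top Lyapunov exponent, $\lam(\ka)$, of the
advection--diffusion equation. Simulations indicate that $\lam(\ka)$ levels
off as $\ka\to0$ \cite{Pierrehumbert,MD}, and the physics literature
distinguishes two mechanisms \cite{HV,NV}. In the \emph{locally controlled}
regime the rate is set by the statistics of stretching along single
trajectories \cite{AFOG,BF}. In the \emph{globally controlled} regime, which
is expected when the domain is larger than the scale of the flow, a slower
`strange eigenmode' takes over \cite{Pierrehumbert,SHC}. These theories are
formal, and their quantitative predictions mostly concern the
ensemble-averaged variance. For individual realisations of the flow they leave
two basic questions.
\begin{itemize}
\item \textsl{Existence:} Does $\lam(\ka)$ have a limit as $\ka\to0$?
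\item \textsl{Identification:} Is the limit the mixing rate of the flow
without diffusion?
\end{itemize}
We answer both questions affirmatively for the Kraichnan model
\cite{Kraichnan} throughout the globally controlled regime.

Rigorous work has so far addressed the weaker assertion, known as the
Batchelor scale conjecture, that $\lam(\ka)$ stays bounded away from $0$ and
$-\infty$. Upper bounds are due to Bedrossian, Blumenthal and Punshon-Smith
\cite{BBPS} and, for white-in-time flows, to Gess and Yaroslavtsev \cite{GY}.
Hairer, Punshon-Smith, Rosati and Yi \cite{HPRY} obtained a lower bound that is
polynomial in $1/\ka$ for stochastic Navier--Stokes flows. Uniform lower
bounds were proved by Chemnitz and Chemnitz \cite{CC} for a flow with four
white-in-time modes and a three-dimensional analogue, and by Stacy
\cite{Stacy} for any finite set of modes in two dimensions. The paper
\cite{CC} also bounds the inviscid mixing rate, and suggests that the two
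rates are connected.

Convergence to inviscid quantities is known under uniform hyperbolicity; see
for example \cite{DZ}. Without it, Lyapunov exponents are in general only
upper semi-continuous \cite{Bochi}, and arbitrarily weak diffusion can
collapse the Lyapunov spectrum of a cocycle of transfer operators \cite{GTQ}.

Theorem~\ref{thm:limit} gives the convergence, and Theorem~\ref{thm:box}
verifies its hypothesis in large boxes. The proof of lower semi-continuity
uses the block method of Ledrappier and Young \cite{LY}, in the form developed
for Hilbert space cocycles by Froyland, Gonz\'alez-Tokman and Quas
\cite{FGTQ}. There, a product is cut into blocks whose length is logarithmic
in the size of the perturbation, and noise is used to join consecutive blocks
at a logarithmic cost.

Two steps require new arguments here. First, in \cite{LY,FGTQ} the
perturbation is itself a non-degenerate noise, whereas ours is the
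deterministic operator $\ka\Delta$. The available noise acts by local
differential operators, and cannot directly couple functions with distant
supports. We join blocks by carrying a small dipole along a trajectory of the
flow, recreating it a bounded number of times on the way. Second, every block
then incurs this cost, so blocks must last a \emph{large} multiple of
$|\log\ka|$. On that time scale the solutions with and without diffusion are
far apart in $L^2$. We compare them by eliminating the high frequencies, which
leaves a cocycle with memory that depends continuously on $\ka$.

\section{The model and principal results}\label{sec:model}

Let $d\ge2$ and $\Z^d_*=\Z^d\setminus\{0\}$, and give
$\T^d=\R^d/2\pi\Z^d$ its normalised Lebesgue measure. Unless stated
otherwise, functions are real and have mean zero. We write
$\|\theta\|_s^2=\sum_k|k|^{2s}|\hat\theta(k)|^2$ for the norm of $H^s$ and
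$\|\theta\|=\|\theta\|_0$. The orthogonal projection of $\R^d$ onto $q^\perp$
is $P_q$.

Fix $\rho>d+4$, put $S=d/2+\rho$, and let $g_q=g_{-q}$ satisfy
\begin{equation}\label{eq:spec}
C^{-1}|q|^{-S}\le g_q\le C|q|^{-S}\qquad(q\in\Z^d_*).
\end{equation}
For each pair $\pm q$, and each $e$ in an orthonormal basis of $q^\perp$, take
the vector fields $\sqrt2g_qe\cos(q\cdot x)$ and $\sqrt2g_qe\sin(q\cdot x)$.
List them as $X_1,X_2,\ldots$, and let $W_1,W_2,\ldots$ be independent
two-sided Brownian motions. We study
\begin{equation}\label{eq:spde}
d\theta=\ka\Delta\theta\,dt-\sum_jX_j\cdot\nabla\theta\circ dW_j,
\qquad 0\le\ka\le\tfrac14.
\end{equation}
Its solution operator from time $s$ to time $t$ is $T^\ka_{s,t}$. We write
$T^\ka_t=T^\ka_{0,t}$, and often omit $\ka$. The \emph{decay rate} is
$$
\lam(\ka)=\lim_{t\to\infty}\tfrac1t\log\|T^\ka_t\|_{L^2\to L^2}\qquad(\ka>0).
$$
Without diffusion the $L^2$ norm is conserved. We fix $\nu\in(d/4,d/2]$, and
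define the \emph{mixing rate} by
\begin{equation}\label{eq:lam0}
\lam(0)=\limsup_{n\to\infty}\tfrac1n\log\|T^0_n\|_{H^\nu\to H^{-\nu}}.
\end{equation}
In dimensions 2 and 3 one may make the usual choice $\nu=1$. Both rates are
almost surely constant.

The gradient of a transported scalar evolves along a trajectory as a diffusion
$\xi_t$ on $\R^d\setminus\{0\}$, with the elliptic generator
$$
\cA=\tfrac12\sum_qg_q^2|P_q\xi|^2(q\cdot\nabla_\xi)^2.
$$
On functions homogeneous of degree $-p$, $\cA$ has a principal eigenvalue
$\Lambda(p)$, with a smooth, positive, even eigenfunction $\psi_p$. One has
$\Lambda(p)=\lim\frac1t\log\E|\xi_t|^{-p}$, so $\Lambda$ is convex and
continuous; see \cite{BS}. Put
$$
\lam_*=\tfrac12\Lambda(d/2).
$$
This is the decay rate of $\|\theta\|$ predicted by Lagrangian stretching
theory. It is negative. Indeed $|P_q\xi|$ is constant in the direction $q$, so
that for $\psi=\psi_{d/2}$,
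\begin{equation}\label{eq:neg}
\Lambda(d/2)\int_{1<|\xi|<2}\psi^2
=-\tfrac12\sum_qg_q^2\int_{1<|\xi|<2}|P_q\xi|^2(q\cdot\nabla\psi)^2,
\end{equation}
the two boundary terms cancelling by homogeneity. We call the flow
\emph{globally controlled} if $\lam(0)>\lam_*$.

\begin{thmx}\label{thm:limit}
Let $d\ge2$ and assume \eqref{eq:spec}. Then
$$
\limsup_{\ka\to0}\lam(\ka)\le\max(\lam(0),\lam_*).
$$
If $\lam(0)>\lam_*$, then the upper limit in \eqref{eq:lam0} is a limit, and
$$
\lim_{\ka\to0}\lam(\ka)=\lam(0)<0.
$$
In particular, $\ka\mapsto\max(\lam(\ka),\lam_*)$ is always continuous at $0$,
and $\lam(\ka)$ converges whenever $\limsup_{\ka\to0}\lam(\ka)>\lam_*$.
\end{thmx}

The standard Kraichnan spectrum with correlation length 1 in a box of side
$2\pi L$, rescaled to $\T^d$, is
\begin{equation}\label{eq:box}
g_q^2=L^{-d-2}(1+|q|^2/L^2)^{-S}.
\end{equation}

\begin{thmx}\label{thm:box}
Let $d\ge3$ and let $g$ be given by \eqref{eq:box}. There are $c,C>0$,
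depending only on $d$ and $\rho$, such that $\lam_*\le-c$ and
$\lam(0)\ge-C/L$ for all large $L$. Consequently, for all large $L$,
$\lam(\ka)\to\lam(0)$ as $\ka\to0$.
\end{thmx}

We do not prove that $\lam(\ka)$ converges when $\lam(0)\le\lam_*$, nor that
two-dimensional large boxes are globally controlled.

For $\ka>0$ we write $K=\ka^{-1/2}$, the Batchelor wavenumber. The letters $C$
and $c$ denote positive constants that may change from line to line, and never
depend on $\ka$. An event is \emph{likely} if its probability is at least
$1-K^{-c}$ for all large $K$, uniformly in the times and functions appearing
in the statement.

Here is the plan of the proof of Theorem~\ref{thm:limit}. In
Section~\ref{sec:good} we show that for each $M$, most blocks of length
$M\log K$ are \emph{good}: some solution decays over the block at nearly the
rate $\lam(0)$. Section~\ref{sec:bad} limits the loss on the other blocks.
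Section~\ref{sec:join} shows that an incoming solution excites the slow
solution of a good block with amplitude $K^{-A}$, where $A$ does not depend on
$M$. In Section~\ref{sec:conv} we add up the contributions and let
$M\to\infty$.

\section{Notation and weighted energies}\label{sec:notation}

We use the following standard facts \cite{Kunita}. The noise generates a
stochastic flow $\Phi_t$ of volume-preserving $C^{d+4}$ diffeomorphisms, and
$T^0_t\theta=\theta\circ\Phi_t^{-1}$. Moreover
$T^\ka_t\theta=f_t\circ\Phi_t^{-1}$, where $f_0=\theta$ and
\begin{equation}\label{eq:lagr}
\partial_tf=\ka\dv(\mathsf a_t\nabla f),\qquad
\mathsf a_t=(D\Phi_t^{\mathsf T}D\Phi_t)^{-1}.
\end{equation}
Solutions satisfy $\frac d{dt}\|\theta\|^2=-2\ka\|\theta\|_1^2$, so each
$T_{s,t}$ is a contraction on $L^2$. Operators over disjoint intervals are
independent, and their law is invariant under translations of time and space.
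The adjoint $T_t^*$ is the solution operator for the time-reversed noise, and
so has the law of $T_t$.

The strength with which the noise couples $\theta$ to $w$ is
$$
V(w,\theta)=\sum_j\ip w{X_j\cdot\nabla\theta}^2
=\sum_qg_q^2\big|P_q\widehat{w\nabla\theta}(q)\big|^2=V(\theta,w).
$$
By \eqref{eq:spec}, every divergence-free, mean-zero vector field $v$ satisfies
\begin{equation}\label{eq:CM}
|\ip w{v\cdot\nabla\theta}|\le C\|v\|_S\,V(w,\theta)^{1/2}.
\end{equation}

For an even function $m$ on $\Z^d_*$, write
$[\theta]_m=\sum_km(k)|\hat\theta(k)|^2$, and write $m\theta$ for the action of
$m$ as a Fourier multiplier. Put $\omega(k,q)=g_q^2|P_qk|^2$, and for $m\ge0$
define
\begin{align*}
\cL m(k)&=\sum_q\omega(k,q)\big(m(k+q)-m(k)\big),\\
\cE m(k)&=\sum_q\omega(k,q)\big(\sqrt{m(k+q)}-\sqrt{m(k)}\big)^2.
\end{align*}
We shall often use that $\omega(k,q)=\omega(k,-q)$ and
$|P_qk|\le\min(|k|,|k+q|)$.

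\begin{lem}\label{lem:ito}
Let $\theta_t$ solve \eqref{eq:spde}. Then
$$
d[\theta_t]_m=\big([\theta_t]_{\cL m}-2\ka[\theta_t]_{|k|^2m}\big)\,dt+d\cN_t,
$$
where $\cN$ is a local martingale with
$d\langle\cN\rangle=4V(m\theta_t,\theta_t)\,dt$. One has
$V(m\theta,\theta)\le[\theta]_m[\theta]_{\cE m}$. If $m=|k|^{2s}$ with
$|s|<\rho$, then $|\cL m|+\cE m\le Cm$.
\end{lem}

\begin{proof}
The It\^o correction in \eqref{eq:spde} is the Fourier multiplier
$-\frac12\sum_q\omega(k,q)$, and
$\sum_j|\widehat{X_j\cdot\nabla\theta}(k)|^2
=\sum_q\omega(k,q)|\hat\theta(k-q)|^2$. The first assertion follows from
It\^o's formula.

The substitution $k\mapsto q-k$ changes the sign of $P_qk$. Hence
$$
\sum_kP_qk\,\sqrt{m(k)m(q-k)}\,\hat\theta(k)\hat\theta(q-k)=0,
$$
and so
$$
P_q\widehat{(m\theta)\nabla\theta}(q)
=i\sum_kP_qk\big(\sqrt{m(k-q)}-\sqrt{m(k)}\big)\hat\theta(k)
\sqrt{m(q-k)}\,\hat\theta(q-k).
$$
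The Cauchy--Schwarz inequality gives the bound on $V$.

Let $m=|k|^{2s}$. The terms with $|q|\le|k|/2$ contribute $O(m(k))$ by
Taylor's formula, since in $\cL m$ the first-order terms for $q$ and $-q$
cancel. For the other terms, use
$\omega(k,q)\le C|q|^{-2S}\min(|k|,|k+q|)^2$. They contribute at most
$C(|k|^{2-2\rho+2s}+|k|^{-2S})\log(1+|k|)$, which is $o(m(k))$ as
$|k|\to\infty$.
\end{proof}

Fix $r\in(d+4,\rho)$ and put $j_0=\lfloor d/2\rfloor+2$, so that
$H^r\subset C^{j_0+2}$. Fix also $\delta\in(0,\frac12)$, depending only on $d$
and small enough for the proof of Lemma~\ref{lem:survive}. Let $\mathcal B$ be
the set of functions $\cos x_i$, $\sin x_i$, $1\le i\le d$.

\begin{lem}\label{lem:sob}
\begin{enumerate}[(a)]
\item For $|s|<\rho$,
$$
\E\sup_{u\le t}\|T_u\theta\|_s^2+\ka\,\E\int_0^t\|T_u\theta\|_{s+1}^2\,du
\le Ce^{Ct}\|\theta\|_s^2.
$$
\item For $2-\rho<s<\rho$,
$\E\|(T^\ka_t-T^0_t)\theta\|_{s-2}^2\le C\ka^2e^{Ct}\|\theta\|_s^2$.
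\item For $\ka>0$ and $t\ge1$, $\E\|T_t\|^2_{H^{-r}\to H^r}\le K^C$.
\item There is $c_0>0$ such that, with $\ell=c_0\log K$, the following event is
likely. For $t\le\ell$, the derivatives of $\Phi_t^{\pm1}$ of orders $1$ to
$j_0+2$ are bounded by $K^\delta$; and for $\phi\in\mathcal B$,
$\|T^\ka_\ell\phi\|_r\le K$ and
$\|T^\ka_\ell\phi-T^0_\ell\phi\|_{C^1}\le K^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:ito} and the inequalities of
Burkholder--Davis--Gundy and Gronwall, applied first to Galerkin truncations.
For (b), the difference solves the equation with $\ka=0$, zero initial data and
forcing $\ka\Delta T^\ka_t\theta$; apply (a) and Duhamel's formula.

By (a), one derivative can be gained over any fixed interval of time at the
cost of a factor $CK^2$ in mean square. Iterating gives
$\E\|T_{1/2}\theta\|_r^2\le K^C\|\theta\|_{-d}^2$. Summing over the Fourier
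basis gives $\E\|T_{1/2}\|^2_{L^2\to H^r}\le K^C$, and the same bound holds from
$H^{-r}$ to $L^2$ by duality. Independence and contractivity give (c).

For (d), apply (a) and (b) with $s=r$ to $\phi\in\mathcal B$, and use
Chebyshev's inequality with $c_0$ small. The derivatives of $\Phi_t^{-1}$ are
polynomials in the functions $\phi\circ\Phi_t^{-1}$ and their derivatives. Those
of $\Phi_t$ are then controlled by Cramer's rule.
\end{proof}

The value of $\ell$ is now fixed. The argument for (d) also shows that the
norms of $T^0_1$ and its inverse on $H^{\pm\nu}$ have integrable logarithms.

The next estimate says that high frequencies decay at nearly the Lagrangian
rate. Mean-square inequalities of this kind appear in \cite{CDG,BFPS,DD}.

\begin{lem}\label{lem:high}
Let $\lam_*<a<0$ and $s_1=d/4$. There are $R$ and
$s_2\in(s_1,\min(\nu,s_1+2))$ such that if $\hat\theta(k)=0$ for $|k|\le R$,
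then for all $\ka$,
$$
\E[T_1\theta]_\psi\le e^{2a}[\theta]_\psi
\qquad\text{for }\psi=\psi_{2s_1}\text{ and }\psi=\psi_{2s_2}.
$$
\end{lem}

\begin{proof}
Choose $s_2$ with $\Lambda(2s_2)<2a$. Let $s$ be $s_1$ or $s_2$, let
$\psi=\psi_{2s}$, and take $\Lambda(2s)<2a'<2a$. The Taylor expansion in
Lemma~\ref{lem:ito} gives $\cL\psi=\cA\psi+o(\psi)$ as $|k|\to\infty$. Hence
$\cL\psi\le2a'\psi+C|k|^{-2s-2}$. By Lemmas~\ref{lem:ito} and \ref{lem:sob}(a),
$\E[T_1\theta]_\psi\le e^{2a'}[\theta]_\psi+C\|\theta\|^2_{-s-1}$. The last term
is at most $CR^{-2}[\theta]_\psi$.
\end{proof}

Exponential mixing is known for such flows \cite{GY}. We include a proof of
the form that we need.

\begin{lem}\label{lem:mix}
We have $\E\|T^0_t\theta\|_{-d/4}^2\le Ce^{-ct}\|\theta\|_{-d/4}^2$.
Consequently $\lam(0)<0$, and any two balls $B,B'$ of radius $\ep<1$ satisfy
$\PP(\Phi_t(B)\cap B'=\emptyset)\le C\ep^{-C}e^{-ct}$.
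\end{lem}

\begin{proof}
Let $\cP_t(k,k')$ be the mean square modulus of the $k'$th Fourier coefficient
of $T^0_te^{ik\cdot x}$. By translation invariance, $\cP_t$ is a Markov
semigroup and $\E[T^0_t\theta]_\psi=[\theta]_{\cP_t\psi}$. It is doubly
stochastic because $T^0_t$ is unitary. It is irreducible because the jump rate
$\omega(k,k'-k)$ is positive unless $k$ and $k'$ are parallel. As the state space
is infinite, the chain is not positive recurrent. With $\psi=\psi_{d/2}$, which
tends to $0$ at infinity, it follows that $\cP_n\psi\to0$ pointwise.

By Lemma~\ref{lem:high}, $\cP_1\psi\le e^{2a}\psi$ outside a finite set $F$.
Decomposing according to the first entrance to $F$ gives, for $k\notin F$,
$$
\cP_n\psi(k)\le\psi(k)\Big(e^{2an}+C\sum_{j=1}^ne^{2aj}\max_F\cP_{n-j}\psi\Big).
$$
So $\sup_k\cP_n\psi/\psi\to0$. This sequence is sub-multiplicative, and hence
decays exponentially. That proves the first claim.

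Since $\nu>d/4$, summing over the Fourier basis shows that
$\E\|T^0_t\|^2_{H^\nu\to H^{-\nu}}\le Ce^{-ct}$, so $\lam(0)<0$. Finally let
$f,f'$ be smooth probability densities supported in $B,B'$, with Sobolev norms
at most $C\ep^{-C}$. If $\Phi_t(B)$ misses $B'$, then
$\ip{f'-1}{T^0_t(f-1)}=-1$. Apply Chebyshev's inequality.
\end{proof}

\section{Good blocks}\label{sec:good}

In this section we eliminate the high frequencies, as in the Mori--Zwanzig
formalism, and use the resulting cocycle to compare $T^\ka$ with $T^0$. Fix
$\lam_*<a<b<0$, and take $R,s_1,s_2$ from Lemma~\ref{lem:high}. Constants may
depend on these choices. Let $\Pi$ be the projection onto the modes $|k|\le R$,
and $\Pi^\perp=I-\Pi$. For integers $i<j$ put
$$
H_{i,j}=T_{j-1,j}\Pi^\perp T_{j-2,j-1}\Pi^\perp\cdots\Pi^\perp T_{i,i+1},
\qquad G_{i,j}=\Pi T_{i,j}\Pi,
$$
and put $G_{i,i}=\Pi$. Insert $I=\Pi+\Pi^\perp$ at each intermediate time, and
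sort the terms by the first and last occurrences of $\Pi$. This gives
\begin{align}
G_{i,j}&=\sum_{i\le l<j}\Pi H_{l,j}G_{i,l},\label{eq:renew}\\
T_{0,n}&=H_{0,n}+\sum_{0<i\le j<n}H_{j,n}G_{i,j}H_{0,i}.\label{eq:split}
\end{align}

Consider the Hilbert space of sequences $x=(x_0,x_{-1},\ldots)$ in the range of
$\Pi$, with $\|x\|^2=\sum_{l\ge0}e^{2bl}\|x_{-l}\|^2$. On it define
$$
\cM_nx=\Big(\sum_{l\ge0}\Pi H_{n-l,n+1}x_{-l},\ x_0,\ x_{-1},\ldots\Big),
\qquad\cM_{i,j}=\cM_{j-1}\cdots\cM_i.
$$
The sequence $(\cM_n)$ is stationary and ergodic, and
$\|\cM_nx\|\ge e^b\|x\|$. By \eqref{eq:renew}, the first entry of
$\cM_{i,j}(x_0,0,0,\ldots)$ is $G_{i,j}x_0$. Therefore
\begin{equation}\label{eq:corner}
\|G_{i,j}\|\le\|\cM_{i,j}\|,\qquad
\|G^\ka_{i,j}-G^0_{i,j}\|\le\|\cM^\ka_{i,j}-\cM^0_{i,j}\|.
\end{equation}

\begin{lem}\label{lem:memory}
For $s=s_1$ and $s=s_2$,
$\E\|H_{i,j}\theta\|_{-s}^2\le Ce^{2a(j-i)}\|\theta\|_{-s}^2$. Moreover
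$\E\|\cM^\ka_n\|^2\le C$ and $\E\|\cM^\ka_n-\cM^0_n\|^2\le C\ka^{c_1}$, where
$c_1=s_2-s_1$.
\end{lem}

\begin{proof}
The first bound follows from Lemma~\ref{lem:high} and independence, with
Lemma~\ref{lem:sob}(a) for the first factor. Interpolating between parts (a)
and (b) of Lemma~\ref{lem:sob} gives
$\E\|(T^\ka_1-T^0_1)\theta\|^2_{-s_2}\le C\ka^{c_1}\|\theta\|^2_{-s_1}$. Write
$H^\ka_{i,j}-H^0_{i,j}$ as a telescoping sum. In each term, estimate the factors
acting before the difference in $H^{-s_1}$, and those acting after it in
$H^{-s_2}$. This gives
$$
\E\|(H^\ka_{i,j}-H^0_{i,j})\theta\|^2_{-s_2}
\le C\ka^{c_1}(j-i)^2e^{2a(j-i)}\|\theta\|^2_{-s_1}.
$$
The squared norm of the first entry of $\cM_n$ is at most
$\sum_le^{-2bl}\|\Pi H_{n-l,n+1}\Pi\|^2$, and similarly for the difference. As
$\Pi$ has finite rank and $a<b$, the remaining claims follow.
\end{proof}

By Kingman's theorem,
$$
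\mu(\ka):=\lim_n\tfrac1n\log\|\cM^\ka_{0,n}\|
=\inf_n\tfrac1n\E\log\|\cM^\ka_{0,n}\|\ge b.
$$

\begin{lem}\label{lem:mu}
\begin{enumerate}[(a)]
\item $\limsup_{\ka\to0}\mu(\ka)\le\mu(0)$.
\item $\lam(\ka)\le\mu(\ka)$ for all $\ka\ge0$.
\item $\mu(0)=\max(\lam(0),b)$. If $\lam(0)>b$, then the upper limit in
\eqref{eq:lam0} is a limit. In that case, for each $\ep>0$, almost surely for
all large $n$ there are integers $0\le i\le\ep n$ and $(1-\ep)n\le j\le n$ with
$\|G^0_{i,j}\|\ge e^{(\lam(0)-\ep)n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $n$. By Lemma~\ref{lem:memory}, $\log\|\cM^\ka_{0,n}\|$ is bounded in mean
square, and converges in probability as $\ka\to0$. So each term of the infimum
is continuous at $0$, which proves (a).

Fix $\ka$, write $\mu=\mu(\ka)$, and let $\ep>0$. Put
$\Gamma_i^2=\sum_{l\ge0}e^{-2b(i+l)}\|\Pi H_{-l,i}\Pi\|^2$, so that
$\E\Gamma_i^2\le C$. Almost surely, for all large $n$ and all $0\le i<j\le n$,
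\begin{equation}\label{eq:temp}
\begin{gathered}
\|\cM_{i,j}\|\le e^{\mu(j-i)+\ep n},\qquad\Gamma_j\le e^{\ep n},\\
\|H_{i,j}\|_{H^\nu\to H^{-\nu}}\le e^{a(j-i)+\ep n}.
\end{gathered}
\end{equation}
The first bound follows from Birkhoff's theorem, applied to
$\log\|\cM_{0,p}\|$ for a large fixed $p$. The others follow from the
Borel--Cantelli lemma, since by Lemma~\ref{lem:memory} the Hilbert--Schmidt norm
of $H_{i,j}\colon H^\nu\to H^{-s_1}$ has second moment at most
$Ce^{2a(j-i)}\sum_k|k|^{-2\nu-d/2}<\infty$.

From \eqref{eq:split}, \eqref{eq:corner} and \eqref{eq:temp},
$\|T_{0,n}\|_{H^\nu\to H^{-\nu}}\le Cn^2e^{(\mu+3\ep)n}$. This is (b) for
$\ka=0$. For $\ka>0$, add one unit of time at each end and use
Lemma~\ref{lem:sob}(c).

Now let $\ka=0$ and suppose $\mu>b$. Write $\cM_{0,n}x=(x_n,x_{n-1},\ldots)$. By
\eqref{eq:renew}, $x_j=\sum_{i=1}^jG_{i,j}f_i$ for $j\ge1$, where
$f_i=\sum_{l\ge0}\Pi H_{-l,i}x_{-l}$ has norm at most $\Gamma_ie^{bi}\|x\|$.
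Hence for large $n$,
$$
e^{(\mu-\ep)n}\le\|\cM_{0,n}\|
\le e^{bn}+e^{\ep n}\sum_{1\le i\le j\le n}e^{b(n-j+i)}\|G_{i,j}\|.
$$
If $\ep<\mu-b$, some $i,j$ therefore satisfy
$e^{b(n-j+i)}\|G_{i,j}\|\ge e^{(\mu-3\ep)n}$. Since $b<0$, this gives
$\|G_{i,j}\|\ge e^{(\mu-3\ep)n}$. Comparison with \eqref{eq:corner} and
\eqref{eq:temp} gives $(\mu-b)(n-j+i)\le4\ep n$. After renaming $\ep$, we have
the last assertion of (c), with $\mu$ in place of $\lam(0)$.

Finally $T^0_{i,j}=(T^0_{j,n})^{-1}T^0_{0,n}(T^0_{0,i})^{-1}$. By Birkhoff's
theorem, the two inverses have norms at most $e^{C\ep n}$, on $H^{-\nu}$ and
$H^\nu$ respectively. Thus
$\liminf\frac1n\log\|T^0_n\|_{H^\nu\to H^{-\nu}}\ge\mu$. Together with (b), this
shows that $\mu(0)>b$ if and only if $\lam(0)>b$, and that the two are then
equal.
\end{proof}

Fix a real orthonormal basis $\mathcal F$ of the range of $\Pi$.

\begin{prop}[Good blocks]\label{prop:good}
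Suppose $\lam(0)>b$. Let $M\ge1$, $0<\ep<1$ and $n=\lceil M\log K\rceil$. With
probability tending to $1$ as $\ka\to0$, there are $\phi\in\mathcal F$ and an
integer $j\in[(1-\ep)n,n]$ such that
$\|(T^\ka_{0,j})^*\phi\|\ge e^{(\lam(0)-\ep)n}$.
\end{prop}

\begin{proof}
Write $\mu=\lam(0)=\mu(0)<0$. Choose $\eta<\ep/3$ with
$(3+2|\mu|)\eta M<c_1/4$. With probability tending to $1$, the following all
hold:
\begin{itemize}
\item \eqref{eq:temp} for $\ka=0$, with $\eta$ in place of $\ep$;
\item $\|G^0_{i,j}\|\ge e^{(\mu-\eta)n}$ for some $i\le\eta n$ and
$(1-\eta)n\le j\le n$;
\item $\|\cM^\ka_l-\cM^0_l\|\le K^{-c_1/2}$ for $0\le l<n$, by
Lemma~\ref{lem:memory}.
\end{itemize}
Expand $\cM^\ka_{i,j}$ in the differences $\cM^\ka_l-\cM^0_l$, and bound each
intervening unperturbed product by \eqref{eq:temp}. With \eqref{eq:corner}, this
gives
\begin{align*}
\|G^\ka_{i,j}-G^0_{i,j}\|
&\le e^{\mu(j-i)+\eta n}\big((1+K^{-c_1/2}e^{\eta n-\mu})^n-1\big)\\
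&\le CnK^{-c_1/2}e^{(\mu+2\eta+2|\mu|\eta)n}\le\tfrac12e^{(\mu-\eta)n}.
\end{align*}
So $\|G^\ka_{i,j}\|\ge\frac12e^{(\mu-\eta)n}$. Let $i_0=\lceil\eta n\rceil$. Since
$T_{i,i_0}$ is a contraction, $\|T_{i_0,j}^*\Pi\|\ge\|G^\ka_{i,j}\|$. Hence
$\|T^*_{i_0,j}\phi\|\ge e^{(\mu-\ep)n}$ for some $\phi\in\mathcal F$, once $K$ is
large. Shifting time by the deterministic amount $i_0$ completes the proof.
\end{proof}

\section{Bad blocks}\label{sec:bad}

We now obtain crude lower bounds which hold whether or not a block is good.
They rest on the fact that over a very short interval, the noise acts like an
additive Gaussian perturbation. A short-time Gaussian expansion is used for a
similar purpose in \cite{HPRY}.

\begin{lem}\label{lem:window}
Let $N\ge2$, $A\ge0$ and $h=N^{-6A-4}$. Suppose that $\theta$ and $w$ are
deterministic, with $\|\theta\|\le1$, $\|w\|_3\le N^A$ and
$V(w,\theta)\ge N^{-A}$. Then $\PP(|\ip w{T_h\theta}|<h)\le C/N$.
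\end{lem}

\begin{proof}
Replace $w$ by $N^{-A}w$, so that $\|w\|_3\le1$ and $V\ge N^{-3A}$. Let
$\mathcal D$ be the sum of $\ka\Delta$ and the It\^o correction. With
$\theta_u=T_u\theta$,
$$
\ip w{\theta_h}=\ip w\theta+\int_0^h\ip{\mathcal Dw}{\theta_u}\,du
+\sum_j\int_0^h\ip{X_j\cdot\nabla w}{\theta_u}\,dW_j.
$$
The same formula gives $\E\ip\phi{\theta_u-\theta}^2\le Cu\|\phi\|_2^2$ for
$u\le1$. Also $\sum_j\|X_j\cdot\nabla w\|_2^2\le C$. So $\ip w{\theta_h}$ is a
normal variable of variance $hV$, plus a remainder of mean square at most
$Ch^2$. The remainder exceeds $h^{3/4}$ in modulus with probability at most
$Ch^{1/2}$. The normal variable lies within $2h^{3/4}$ of $0$ with probability at
most $Ch^{1/4}N^{3A/2}=C/N$.
\end{proof}

\begin{lem}\label{lem:crude}
There is $C$ such that if $N\ge K$, $\|\theta\|=1$ and $\|\theta\|_1\le N$, then
it is likely, uniformly in $N$, that $\|T_\ell\theta\|\ge N^{-C}$.
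\end{lem}

\begin{proof}
Let $h$ be a deterministic time, to be chosen, and put
$w_\phi=T^*_{h,h+\ell}\phi$ for $\phi\in\mathcal B$. These functions are jointly
distributed as the $T_\ell\phi$. For $\zeta\in\R^d$ we have
$\sum_\phi(\zeta\cdot\nabla T^0_\ell\phi)^2=|D(\Phi_\ell^{-1})\zeta|^2$. So by
Lemma~\ref{lem:sob}(d), it is likely that $\|w_\phi\|_r\le K$ and that the matrix
$\mathsf G=\sum_\phi\nabla w_\phi\otimes\nabla w_\phi$ is at least $cK^{-1}I$
everywhere. Condition on such $w_\phi$.

Let $F_\phi$ be the divergence-free, mean-zero part of $\theta\nabla w_\phi$. Then
$V(w_\phi,\theta)\ge c\|F_\phi\|_{-S}^2$, and the curl of $F_\phi$ is
$\nabla\theta\wedge\nabla w_\phi$. Contracting this curl with $\nabla w_\phi$ and
summing over $\phi$ gives $((\operatorname{tr}\mathsf G)I-\mathsf G)\nabla\theta$.
As $d\ge2$, the matrix here has an inverse whose $C^1$ norm is at most $K^C$.
Hence
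$$
1=\|\nabla\theta\|_{-1}
\le K^C\sum_\phi\|\nabla\theta\wedge\nabla w_\phi\|_{-1}
\le K^C\sum_\phi\|F_\phi\|.
$$
Since $\|F_\phi\|_1\le CKN$, interpolation shows that $V(w_\phi,\theta)\ge N^{-A}$
for some $\phi$, where $A\ge1$ is a constant. Take $h=N^{-6A-4}$. By
Lemma~\ref{lem:window}, it is likely that
$\|T_\ell\theta\|\ge\|T_{h+\ell}\theta\|\ge|\ip{w_\phi}{T_h\theta}|\ge h$.
\end{proof}

\begin{prop}[Bad blocks]\label{prop:bad}
There is $A_0$ with the following property. Let $\theta_0$ be a trigonometric
polynomial of norm $1$, let $\theta_t=T_t\theta_0$, and put
$Q_t=\ka\|\theta_t\|_1^2/\|\theta_t\|^2$. For all sufficiently small $\ka>0$,
$\theta_t$ almost surely never vanishes, and
$\sup_t\E Q_t^2\le C(\log K)^2$. For each $t\ge1$, it is likely that
$$
\|\theta_t\|_r\le K^{A_0}\|\theta_t\|\qquad\text{and}\qquad
\|\theta_{t+\ell}\|\ge K^{-A_0}\|\theta_t\|.
$$
\end{prop}

\begin{proof}
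We use the classical log-convexity argument. Recall that
$d\log\|\theta_t\|=-Q_t\,dt$, and apply Lemma~\ref{lem:ito} with $m=|k|^2$. The
dissipative terms in $d\log Q_t$ have a non-positive sum, because
$\|\theta\|_1^2\le\|\theta\|\|\theta\|_2$. So up to the first zero of $\theta$,
\begin{equation}\label{eq:Q}
Q_t\le Q_ue^{C(t-u)+\cN_t-\cN_u}\qquad(u\le t),
\end{equation}
where $\cN$ is a martingale with $d\langle\cN\rangle\le C\,dt$. Thus $Q$ is bounded
on bounded intervals, and there is no first zero.

By \eqref{eq:Q},
$$
Q_{t+1}\le\Theta\min_{t\le u\le t+1}Q_u
\le\Theta\min\Big(Q_t,\ \log\frac{\|\theta_t\|}{\|\theta_{t+1}\|}\Big),
$$
where $\Theta$ has bounded fourth moment conditional on the past at time $t$.
Apply Lemma~\ref{lem:crude} from time $t$, with $N=K(1+Q_t)^{1/2}$. With the
Cauchy--Schwarz inequality, it shows that the conditional expectation of
$Q_{t+1}^2$ is at most
$$
C(\log N)^2+CK^{-c}Q_t^2\le\tfrac12Q_t^2+C(\log K)^2.
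$$
For small $\ka$ we have $Q_0\le1$, so $\E Q_t^2\le C$ for $t\le1$. The bound on
$\sup_t\E Q_t^2$ follows.

In particular, at any given time it is likely that $Q_t\le K$. Then
Lemma~\ref{lem:crude} with $N=K^2$ gives the last inequality. The same argument
at time $t-1$, with Lemma~\ref{lem:sob}(c), shows it is likely that
$\|\theta_t\|_r\le K^C\|\theta_{t-1}\|\le K^{C'}\|\theta_t\|$.
\end{proof}

\section{Joining blocks}\label{sec:join}

We first show that a vector field can extract a dipole from a function at any
point where its gradient is not too small.

\begin{lem}\label{lem:create}
For each $A>0$ there is $A'$ with the following property. If
$\|f\|_{C^2}\le K^A$ and $|\nabla f(x)|\ge\frac12$, then there are a unit vector
$e$ and a smooth divergence-free, mean-zero field $v$, with $\|v\|_S\le K^{A'}$,
such that
$$
|\ip\phi{v\cdot\nabla f-\partial_e\delta_x}|\le K^{-A}\|\phi\|_{C^2}
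\qquad\text{for all }\phi\in C^2.
$$
\end{lem}

\begin{proof}
Let $p=\nabla f(x)/|\nabla f(x)|^2$, and choose a unit vector $e\perp p$. Let
$\chi$ be a mollifier of radius $\ep$ centred at $x$, and put
$v=(\partial_e\chi)p-(\partial_p\chi)e$. This field is divergence-free, and
$$
\ip\phi{v\cdot\nabla f}
=-\int\chi\,(\partial_e\phi\,\partial_pf-\partial_p\phi\,\partial_ef).
$$
Since $\partial_pf(x)=1$ and $\partial_ef(x)=0$, the right side is
$-\partial_e\phi(x)+O(\ep K^A\|\phi\|_{C^2})$. Take $\ep$ to be a small multiple
of $K^{-2A}$.
\end{proof}

After time $\ell$, the dipole can still be detected on the trajectory of its
centre.

\begin{lem}\label{lem:survive}
If $K$ is large, then on the event of Lemma~\ref{lem:sob}(d),
$$
|\nabla(T_\ell\partial_e\delta_x)(\Phi_\ell(x))|\ge1
$$
for all $x\in\T^d$ and all unit vectors $e$.
\end{lem}

\begin{proof}
In this proof, constants in exponents depend only on $d$. Centre coordinates at
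$x$ and dilate by $K$. Equation \eqref{eq:lagr} becomes
$\partial_tf=\dv(\mathsf b_t\nabla f)$ on a torus of side $2\pi K$, where
$K^{-C\delta}I\le\mathsf b_t\le K^{C\delta}I$. The spatial derivatives of
$\mathsf b_t$ of orders $1$ to $j_0+1$ are at most $K^{-1+C\delta}$. On the dilated
torus we use Lebesgue measure and the ordinary inhomogeneous Sobolev norms.

For $0\le i\le j_0$, the commutator terms in the $H^i$ energy identity are at
most $K^{-1+C\delta}\|\nabla f\|_{H^i}^2$. For small $\delta$ they are absorbed by
the dissipation, leaving
$$
\tfrac d{dt}\|f\|_{H^i}^2\le-K^{-C\delta}\|\nabla f\|^2_{H^i}.
$$
So the propagator $U_{u,t}$ is a contraction on each such $H^i$. Gaining one
derivative at a time, it maps $L^2$ to $H^{j_0}$ with norm at most $K^{C\delta}$
when $t-u\ge\frac12$. The same holds for its adjoint. Hence
$\|U_{u,t}\|_{H^{-j_0}\to H^{j_0}}\le K^{C\delta}$ when $t-u\ge1$. Note that
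$H^{j_0}\subset C^1$, uniformly in $K$.

Let $f_t=U_{0,t}\partial_e\delta_0$, and let $\tilde f_t$ be the solution with the
same data and the frozen coefficients $\mathsf b_t(0)$. It is the
$e$-derivative of the periodised Gaussian density with covariance
$2\int_0^t\mathsf b_u(0)\,du$. From the explicit formula,
$|\nabla\tilde f_\ell(0)|\ge K^{-C\delta}$. By Duhamel's formula,
$$
f_\ell-\tilde f_\ell=\int_0^\ell U_{u,\ell}\dv E_u\,du,\qquad
E_u=(\mathsf b_u-\mathsf b_u(0))\nabla\tilde f_u.
$$
Since $|\mathsf b_u(y)-\mathsf b_u(0)|\le K^{-1+C\delta}|y|$, the Gaussian formula
gives $\|E_u\|_{L^1}\le K^{-1+C\delta}u^{-1/2}$. This bounds $\dv E_u$ in
$H^{-j_0}$, and we use it for $u\le\ell-1$. For $u>\ell-1$ we use instead
$\|E_u\|_{H^{j_0+1}}\le K^{-1+C\delta}$. Thus
$\|f_\ell-\tilde f_\ell\|_{C^1}\le K^{-1+C\delta}$, and for small $\delta$ we get
$|\nabla f_\ell(0)|\ge K^{-C\delta}$.

Undoing the dilation multiplies this by a constant times $K^{d+2}$. Composing
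with $\Phi_\ell^{-1}$ loses at most a factor $CK^\delta$.
\end{proof}

\begin{prop}[Joining blocks]\label{prop:join}
For each $A>0$ there is $A_1$ with the following property. For all small
$\ka>0$, there is a deterministic time $\tau\le A_1\log K$ such that whenever
$\|\theta\|=\|w\|=1$ and $\|\theta\|_r,\|w\|_r\le K^A$, it is likely that
$$
|\ip w{T_\tau\theta}|\ge K^{-A_1}.
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sob}(c), we may increase $A$ so that
$\|T_\ell\|_{H^{-r}\to H^r}\le K^A$ is likely. Since $\|\nabla\theta\|\ge1$ and
$\|\theta\|_{C^2}\le CK^A$, there is a ball $B$ of radius $K^{-A-1}$ on which
$|\nabla\theta|\ge\frac12$. Let $B'$ be such a ball for $w$. By
Lemma~\ref{lem:mix}, there is an integer $m$, depending only on $A$, such that
$\Phi_{m\ell}(B)$ is likely to meet $B'$.

We let $[0,\tau]$ consist of the consecutive intervals
$$
J_1,\ I_1,\ J_2,\ I_2,\ \ldots,\ J_m,\ I_m,\ J_{m+1},\ J_{m+2}.
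$$
Each $I_i$ has length $\ell$. The lengths $h_i\le1$ of the $J_i$ are
deterministic and will be chosen below. Let $T^{(i)}$ and $\Phi^{(i)}$ be the
solution operator and flow over $I_i$, and let $U^{(i)}$ be the solution operator
over $J_i$. Set $T^{(m+1)}=T^{(m+2)}=I$.

The composition $\Phi^{(m)}\cdots\Phi^{(1)}$ has the law of $\Phi_{m\ell}$. So it
is likely that there is an orbit $x_i=\Phi^{(i)}(x_{i-1})$ with $x_0\in B$ and
$x_m\in B'$. It is also likely that for every $i\le m$,
Lemma~\ref{lem:survive} applies on $I_i$ and
$\|T^{(i)}\|_{H^{-r}\to H^r}\le K^A$. We condition on the noise in the intervals
$I_i$, and assume these properties.

\smallskip
\emph{Step 1: a chain of vector fields.}
Put $f_0=\theta$. Suppose that $\|f_{i-1}\|_r\le CK^A$ and
$|\nabla f_{i-1}(x_{i-1})|\ge\frac12$. Let $v_i$ be given by
Lemma~\ref{lem:create} for $f_{i-1}$ at $x_{i-1}$, with exponent $A+1$. Write
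$L_i=v_i\cdot\nabla$ and $f_i=T^{(i)}L_if_{i-1}$. Then $L_if_{i-1}$ is within
$CK^{-A-1}$ of a dipole in $H^{-r}$. Hence $\|f_i\|_r\le CK^A$, and
$|\nabla f_i(x_i)|\ge1-C/K\ge\frac12$ by Lemma~\ref{lem:survive}. This defines
$v_1,\ldots,v_m$.

Apply Lemma~\ref{lem:create} once more, to $f_m$ at $x_m$, to obtain $v_{m+1}$ and
a unit vector $e$. The fields $p\sin(q\cdot(x-x_m))$ with $p\perp q$ have
derivatives at $x_m$ spanning the traceless matrices. So there is a
divergence-free trigonometric polynomial $v_{m+2}$, of bounded norm, with
$v_{m+2}(x_m)=0$ and $\partial_ev_{m+2}(x_m)=\nabla w(x_m)/|\nabla w(x_m)|$. Then
\begin{align*}
\ip w{L_{m+2}L_{m+1}f_m}&=-\ip{L_{m+2}w}{L_{m+1}f_m}\\
&=\partial_e(L_{m+2}w)(x_m)+O(1/K)\\
&=|\nabla w(x_m)|+O(1/K)\ge\tfrac14.
\end{align*}

\smallskip
\emph{Step 2: replacing the vector fields by noise.}
Define
\begin{align*}
&w_{m+2}=w,\qquad w_i=(L_{i+1}T^{(i)})^*w_{i+1},\\
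&\theta_1=\theta,\qquad\theta_{i+1}=T^{(i)}U^{(i)}\theta_i.
\end{align*}
We have $\|\theta_i\|\le1$. There is $A_2$, depending only on $A$, such that all
$\|v_i\|_S$ and $\|w_i\|_3$ are at most $K^{A_2}$.

Put $F_i=\ip{w_i}{L_i\theta_i}$ for $i\le m+2$, and $F_{m+3}=\ip w{T_\tau\theta}$.
Then $F_1\ge\frac14$ by Step 1, and
$$
F_{i+1}=\ip{w_i}{U^{(i)}\theta_i}.
$$
Neither $w_i$ nor $\theta_i$ depends on the noise in $J_i$. Set $b_1=1$,
$b_{i+1}=6(2b_i+2A_2+1)+4$ and $h_i=K^{-b_{i+1}}$. If $|F_i|\ge K^{-b_i}$, then
\eqref{eq:CM} gives $V(w_i,\theta_i)\ge K^{-(2b_i+2A_2+1)}$. By
Lemma~\ref{lem:window}, it follows that $|F_{i+1}|\ge K^{-b_{i+1}}$, except with
conditional probability $C/K$. So it is likely that $|F_{m+3}|\ge K^{-b_{m+3}}$.
Since $\tau\le m\ell+m+2$, the proposition follows.
\end{proof}

\section{Convergence of the decay rate}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
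We prove the two semi-continuity statements separately.

\subsection{Upper semi-continuity}
For any $b\in(\lam_*,0)$, Lemma~\ref{lem:mu} gives
$$
\limsup_{\ka\to0}\lam(\ka)\le\limsup_{\ka\to0}\mu(\ka)\le\max(\lam(0),b).
$$
Letting $b$ decrease to $\lam_*$ proves the first assertion.

\subsection{Choice of parameters}
Now suppose $\lam(0)>\lam_*$, and recall from Lemma~\ref{lem:mix} that
$\lam(0)<0$. Fix $\lam_*<a<b<\lam(0)$. By Lemma~\ref{lem:mu}(c), the upper limit
in \eqref{eq:lam0} is a limit. Let $A_0$ be as in Proposition~\ref{prop:bad}, and
let $A_1$ and $\tau$ be given by Proposition~\ref{prop:join} with $A=A_0$. Next
choose any $M\ge1$ and $\ep\in(0,1)$; the exponent $A_1$ does not depend on them.
Put $n=\lceil M\log K\rceil$ and $n'=\lceil(1-\ep)n\rceil$.

Let $\theta_t$ be the solution with $\theta_0=\sqrt2\cos x_1$. For $t\ge1$ define
$$
\Xi_t=\log\frac{\|\theta_{t+\tau+n'}\|}{\|\theta_t\|}
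=-\int_t^{t+\tau+n'}Q_u\,du.
$$
All estimates below are uniform in $t$.

\subsection{Contribution of a good block}
Consider the functions $w=T^*_{t+\tau,t+\tau+j}\phi$, for $\phi\in\mathcal F$ and
integers $j\in[n',n]$. There are $O(\log K)$ of them, and each has the law of
$T_j\phi$. By Proposition~\ref{prop:bad}, it is likely that all of them satisfy
$\|w\|_r\le K^{A_0}\|w\|$, and that $\theta_t$ satisfies the same inequality. By
Proposition~\ref{prop:good}, with probability $1-o(1)$ one of them has
$\|w\|\ge e^{(\lam(0)-\ep)n}$.

These events, and the choice of $w$, are independent of the noise in
$[t,t+\tau]$. Applying Proposition~\ref{prop:join} to that interval, we find that
with probability $1-o(1)$,
$$
\|\theta_{t+\tau+n'}\|\ge\|\theta_{t+\tau+j}\|\ge|\ip w{T_{t,t+\tau}\theta_t}|
\ge K^{-A_1}e^{(\lam(0)-\ep)n}\|\theta_t\|.
$$
On this event, $\Xi_t\ge(\lam(0)-\ep)n-A_1\log K$.

\subsection{Contribution of a bad block}
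Constants in this step may depend on $M$. The interval $[t,t+\tau+n']$ is covered
by a bounded number of intervals of length $\ell$. By
Proposition~\ref{prop:bad}, it is therefore likely that $\Xi_t\ge-C\log K$. The
same proposition gives $\E\Xi_t^2\le C(\log K)^4$. So by the Cauchy--Schwarz
inequality, the complement of the event in the previous step contributes at
least
$$
-o(1)\log K-CK^{-c}(\log K)^2=-o(\log K)
$$
to $\E\Xi_t$.

\subsection{Combining the estimates}
For all small $\ka$ we now have
$$
\E\Xi_t\ge\big((\lam(0)-\ep)M-A_1-1\big)\log K.
$$
The right side is negative, and $\tau+n'\ge(1-\ep)M\log K$. Sum over
$t=1+i(\tau+n')$, $i=0,1,\ldots$. By Kingman's theorem,
$\lam(\ka)=\lim\frac1t\E\log\|T_t\|$, and $\|T_t\|\ge\|\theta_t\|$. Hence
$$
\liminf_{\ka\to0}\lam(\ka)\ge\frac{\lam(0)-\ep-(A_1+1)/M}{1-\ep}.
$$
Let $\ep\to0$ and $M\to\infty$. This gives $\lam(\ka)\to\lam(0)$. The final
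sentence of the theorem follows from the two assertions just proved.
\end{proof}

\section{Large boxes}\label{sec:box}

Throughout this section $\ka=0$, $g$ is given by \eqref{eq:box} with $L\ge1$, and
constants depend only on $d$ and $\rho$. We apply It\^o's formula to the
logarithm of a low-frequency energy, as in \cite{CC,Stacy}. Those papers obtain a
lower bound on the rate at the scale of the velocity field. We need a bound that
tends to $0$ as $L\to\infty$, and for this we add a small correction to the
energy of the lowest modes. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and put
$$
m(k)=L^{-1}(1+L^2/|k|^2)g_k^2.
$$

\begin{lem}\label{lem:weight}
We have $|\cL m|(k)+\cE m(k)\le CL^{-1}g_k^2$.
\end{lem}

\begin{proof}
Put $\xi=k/L$, $\zeta=q/L$ and $u(\xi)=|\xi|^{-2}\langle\xi\rangle^{2-2S}$. Then
$m(k)=L^{-d-3}u(\xi)$ and
$\omega(k,q)=L^{-d}\langle\zeta\rangle^{-2S}|P_\zeta\xi|^2$. We must bound the sums
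defining $\cL$ and $\cE$, formed with $u$, by $C\langle\xi\rangle^{-2S}$. Note that
$L^{-d}\sum_{\zeta\in\Z^d/L}\langle\zeta\rangle^{2-2S}\le C$.

If $|\xi|>1$, the terms with $|\zeta|\le|\xi|/2$ are handled by Taylor's formula,
as in Lemma~\ref{lem:ito}. For all other terms, bound the increment of $u$, or the
squared increment of $\sqrt u$, by $u(\xi)+u(\xi+\zeta)$. These terms are then at
most
$$
L^{-d}\langle\zeta\rangle^{-2S}
\big(\langle\xi\rangle^{2-2S}+\langle\xi+\zeta\rangle^{2-2S}\big).
$$
For them $\langle\xi\rangle\le C\langle\zeta\rangle$, so their sum is at most
$C\langle\xi\rangle^{-2S}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
The coefficients of $\cA$ are Riemann sums. As $L\to\infty$ they converge to
those of the rotation-invariant operator
$\frac12\int\langle\zeta\rangle^{-2S}|P_\zeta\xi|^2(\zeta\cdot\nabla_\xi)^2\,d\zeta$.
This operator has $|\xi|^{-d/2}$ as an eigenfunction, with negative eigenvalue by
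the computation in \eqref{eq:neg}. So for large $L$,
$\cA|\xi|^{-d/2}\le-2c|\xi|^{-d/2}$, and the maximum principle gives
$\lam_*\le-c$.

Now let $\theta$ be the solution starting from $\cos x_1$. Let $\phi$ be its
projection onto the modes $|k|=1$, and put
$$
Y=[\theta]_{g^2},\qquad U=[\theta]_m,\qquad Z=\|\phi\|^2+U.
$$
Then $Z>0$ at all times, and the definition of $m$ gives
\begin{equation}\label{eq:YU}
Y\le LU,\qquad\sum_kg_k^2|k|^{-2}|\hat\theta(k)|^2\le U/L.
\end{equation}
We shall also use that $g_{p+k}/g_p=1+O(1/L)$ for $|k|=1$, where $g_0$ is defined
by \eqref{eq:box}.

We first estimate the drift of $Z$. By Lemma~\ref{lem:ito}, the drift of
$\|\phi\|^2$ is at least
$$
-CL^{-2}\|\phi\|^2+\sum_p|\hat\theta(p)|^2
\sum_{|k|=1,\,k\ne p}g_{k-p}^2\frac{|k\wedge p|^2}{|k-p|^2}.
$$
Pairing $k$ with $-k$ and using the convexity of $t\mapsto1/t$ gives
$$
\sum_{|k|=1,\,k\ne p}\frac{|k\wedge p|^2}{|k-p|^2}
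\ge\frac{2(d-1)|p|^2}{|p|^2+1}\ge4(1-|p|^{-2}).
$$
This is where we use $d\ge3$. With \eqref{eq:YU}, and Lemma~\ref{lem:weight} for
the drift of $U$, we conclude that the drift of $Z$ is at least
\begin{equation}\label{eq:drift}
4Y-C(Y+Z)/L.
\end{equation}

The quadratic variation of $Z$ grows at the rate $4V_Z$, where
$V_Z=V(\phi+m\theta,\theta)$. Let $f$ be the function with
$\hat f(p)=g_p\hat\theta(p)$, so that $\|f\|^2=Y$. The sequence
$g_q\widehat{\theta\nabla\phi}(q)$ differs from $\widehat{f\nabla\phi}(q)$ by at
most $CL^{-1}\|\phi\|Y^{1/2}$ in $\ell^2$. Also $|\nabla\phi|^2\le2\|\phi\|^2$
pointwise. Hence
$$
V(\phi,\theta)\le(2+C/L)\|\phi\|^2Y.
$$
By Lemmas~\ref{lem:ito} and \ref{lem:weight}, $V(m\theta,\theta)\le CUY/L$. Since
$V(\cdot,\theta)^{1/2}$ is a seminorm, and
$C(\|\phi\|^2U/L)^{1/2}\le U+C'\|\phi\|^2/L$, we obtain
\begin{equation}\label{eq:qv}
V_Z\le2\|\phi\|^2Y+UY+CZY/L.
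\end{equation}

Put $y=Y/Z$. By It\^o's formula, \eqref{eq:drift} and \eqref{eq:qv}, the drift of
$\log Z$ is at least
$$
\frac{4YZ-4\|\phi\|^2Y-2UY}{Z^2}-\frac{C(y+1)}L
=\frac{2UY}{Z^2}-\frac{C(y+1)}L.
$$
By \eqref{eq:YU}, this is at least $(2y^2-Cy-C)/L\ge-C/L$. The martingale part of
$\log Z$ has quadratic variation growing at a rate at most $Cy\le CL$. Therefore
$\liminf\frac1t\log Z_t\ge-C/L$ almost surely.

Finally, $Z$ is at most a multiple of $\|\theta\|_{-\nu}^2$, so
$\lam(0)\ge-C/L$. For large $L$ this exceeds $\lam_*$, and
Theorem~\ref{thm:limit} applies.
\end{proof}

\end{document}
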